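\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Link}{Link}
\DeclareMathOperator{\Star}{Star}
\DeclareMathOperator{\dv}{div}

\title{An elementary proof of the quasi-isometry invariance of the hypergraph index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Levcovitz's theorem that quasi-isometric right-angled Coxeter groups have the same hypergraph index. The proof works in every dimension, and the only outside result it uses is Tits' solution to the word problem. Its main step is a pigeonhole argument on the Cartier--Foata normal form, which also reproves that a group of hypergraph index $h$ has divergence $r^{h+1}$.
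\end{abstract}

\section{Introduction}

Divergence, thickness and relative hyperbolicity are among the main tools for telling right-angled Coxeter groups apart up to quasi-isometry \cite{DT} \cite{BHS} \cite{Lev18}. Each is defined through the geometry of the group. In \cite{Lev19}, Levcovitz introduced an invariant that is instead read off from the defining graph $\Gamma$ of the group $W_\Gamma$. Starting from certain joins in $\Gamma$, one repeatedly merges sets which share a pair of non-adjacent vertices. The \textit{hypergraph index} counts the rounds needed to obtain all of $\Gamma$ (see Definition \ref{def_index}). We give a new proof of the following:

\begin{introtheorem}[Levcovitz] \label{intro_qi}
Let $\Gamma$ and $\Gamma'$ be finite simplicial graphs. If $W_\Gamma$ and $W_{\Gamma'}$ are quasi-isometric, then $\Gamma$ and $\Gamma'$ have the same hypergraph index.
\end{introtheorem}

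We know of two earlier proofs. The original one \cite{Lev19} applies to triangle-free graphs. It follows cosets of special subgroups through a quasi-isometry using Huang's theorem on quasiflats \cite{Huang}, and it treats infinite index using results on relative hyperbolicity \cite{BHS} \cite{BDM}. The second, also by Levcovitz \cite{Lev22}, applies to all graphs and goes through the computation of divergence:

\begin{introtheorem}[Levcovitz] \label{intro_div}
Suppose $W_\Gamma$ is infinite and has hypergraph index $h$. If $h<\infty$, then the divergence of $W_\Gamma$ lies between two positive multiples of $r^{h+1}$. If $h=\infty$, then it is at least exponential (and possibly infinite).
\end{introtheorem}

The difficult part of Theorem \ref{intro_div} is the lower bound. In \cite{Lev22} it is proved with disk diagrams, by means of inductively defined fences, structured sequences of dual curves, diagram surgeries and a simultaneous induction on two technical propositions.

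We also deduce Theorem \ref{intro_qi} from Theorem \ref{intro_div}, but we replace this machinery with one short induction, Lemma \ref{lemma_main}. The Cartier--Foata normal form stacks the letters of a group element into layers, and a step in the Cayley graph changes one layer by one letter. Cut a path far from the identity into $m$ pieces. For each piece, the set of letters it moves in the first $j$ layers can grow at most $|V(\Gamma)|$ times as $j$ increases. So any $m|V(\Gamma)|+1$ consecutive values of $j$ include one where none of these sets grows. At that height a single equivalence class of non-adjacent pairs is present along the entire path, and this class restricts the letters the path can move lower down. Finite and infinite index are handled by the same argument.

This pigeonhole argument is the new ingredient, and the surrounding steps adapt earlier ideas. The classes of non-adjacent pairs are the level $k$ components of Behrstock--\c{C}i\c{c}eksiz--Falgas-Ravry \cite{BCF}. Testing divergence on a periodic walk in the complement of $\Gamma$, one period at a time, follows \cite{DT}, \cite{Lev18} and \cite{Lev22}. The upper bound was obtained in \cite{Lev19} (and for all Coxeter groups in \cite{DNST}) from the chaining argument of Behrstock--Dru\c{t}u \cite{BD}, of which we use a simple special case. We prove all of these steps in full. The results of \cite{Lev19} and \cite{Lev22} on thickness are neither used nor reproved.

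Section \ref{sec_background} fixes notation, and section \ref{sec_lambda} restates the hypergraph index in terms of non-adjacent pairs. The main lemma is in section \ref{sec_layers}. In section \ref{sec_bounds} we bound the divergence from both sides and deduce the two theorems.

\section{Background} \label{sec_background}

\subsection{Graphs and hypergraphs}

Throughout, $\Gamma$ is a finite simplicial graph with vertex set $S$, and $n=|S|$. We identify a subset of $S$ with the subgraph it induces. A \textit{hypergraph} on $S$ is a family of subsets of $S$, called \textit{hyperedges}. A \textit{non-edge} is a set of two distinct non-adjacent vertices.

If every vertex of $A$ is adjacent to every vertex of $B$, we call $A\cup B$ a \textit{join} and write it as $A\star B$. Either side may be empty. Each non-edge of $A\star B$ lies in $A$ or in $B$. The join is \textit{wide} if both sides contain a non-edge. It is a \textit{strip} if $A$ is a non-edge and $B$ is a non-empty clique.

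For a non-edge $e$, let $\Link(e)$ be the set of vertices adjacent to both vertices of $e$, and let $\Star(e)=e\star\Link(e)$. For a set $C$ of non-edges, put
\[ \Link(C)=\bigcup_{e\in C}\Link(e), \qquad \Star(C)=\bigcup_{e\in C}\Star(e). \]

\begin{remark} \label{rmk_star}
If $\Star(e)$ contains a second non-edge, it is a wide join. Otherwise it is a strip or is equal to $e$.
\end{remark}

\subsection{Right-angled Coxeter groups}

The group $W=W_\Gamma$ is generated by $S$, with relations $s^2=1$ for $s\in S$ and $st=ts$ for adjacent $s,t$. We write $|x|$ for word length and $W_T$ for the subgroup generated by $T\subset S$. Paths are edge paths in the Cayley graph of $(W,S)$. A \textit{swap} in a word exchanges two consecutive letters which are adjacent in $\Gamma$. In the right-angled case, Tits' solution to the word problem reads as follows.

\begin{theorem}[{Tits, see \cite[Section 3.4]{Dav}}] \label{thm_tits}
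A word is reduced if and only if any two occurrences of a letter $s$ have between them a letter forming a non-edge with $s$. Every word can be reduced by swaps and deletions of subwords $ss$. Two reduced words for the same element differ by swaps.
\end{theorem}

In particular, $|xs|=|x|\pm1$ for $s\in S$, and reduced words for elements of $W_T$ only use letters of $T$. If $A\star B$ is a join, then $|ab|=|a|+|b|$ for $a\in W_A$ and $b\in W_B$. Geodesics can be extended along any non-edge:

\begin{lemma} \label{lemma_extend}
Given $x\in W$, a non-edge $e$ and $j\ge0$, there is $a\in W_e$ with $|a|=j$ and $|xa|=|x|+j$.
\end{lemma}
\begin{proof}
Take a reduced word for $x$. Write $e=\{s,t\}$ so that the last letter of this word lying in $e$, if there is one, is $t$. Appending the alternating word $stst\cdots$ of length $j$ gives a reduced word.
\end{proof}

\subsection{Divergence}

Let $r$ be a positive integer. A path is \textit{$r$--avoidant} if $|x|\ge r$ for each of its vertices $x$. For $X\subset W$, let $\dv_X(r)\in[0,\infty]$ be the least $L$ such that any two elements of $X$ of length $r$ are joined by an $r$--avoidant path of length at most $L$. The path may leave $X$. The function $\dv_W$ is the \textit{divergence} of $W$. Its quasi-isometry invariance is due to Gersten \cite{Ger}, and we only need the following case.

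\begin{lemma} \label{lemma_qi}
Let $W$ and $W'$ be quasi-isometric infinite right-angled Coxeter groups, and let $d\ge1$. If $\dv_{W'}(r)=O(r^d)$, then $\dv_W(r)=O(r^d)$.
\end{lemma}
\begin{proof}
Choose quasi-inverse quasi-isometries $\phi:W\to W'$ and $\psi:W'\to W$ which preserve the identity. For a large enough integer $K$, both maps are $K$--Lipschitz, $\psi\phi$ moves points by at most $K$, and $|\phi(x)|\ge |x|/K-K$ and $|\psi(z)|\ge |z|/K-K$ for all $x$ and $z$. Set $r_1=K(r+2K)$ and $r_2=K(r_1+K)$.

Let $|x|=|y|=r$. As $W$ is infinite, $\Gamma$ has a non-edge, so Lemma \ref{lemma_extend} extends $x$ and $y$ to elements $\hat x$ and $\hat y$ of length $r_2$. Their images under $\phi$ have length between $r_1$ and $Kr_2$, so they are joined by an $r_1$--avoidant path of length at most $2Kr_2+\dv_{W'}(r_1)=O(r^d)$. Applying $\psi$ gives a sequence of elements of length at least $r+K$, with gaps at most $K$, which begins within $K$ of $\hat x$ and ends within $K$ of $\hat y$. Filling the gaps with geodesics and adding the two extensions gives an $r$--avoidant path from $x$ to $y$ of length $O(r^d)$.
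\end{proof}

\section{Lambda hypergraphs and classes of non-edges} \label{sec_lambda}

We recall the hypergraph index and then describe the hyperedges in terms of non-edges.

\begin{definition}[Hypergraph index, \cite{Lev19}] \label{def_index}
The hyperedges of $\Lambda_0$ are the maximal members of the family of all wide joins and strips in $\Gamma$. Given $\Lambda_k$, let $\equiv_k$ be the equivalence relation on its hyperedges generated by sharing a non-edge. Each $\equiv_k$--class gives a hyperedge of $\Lambda_{k+1}$, namely the union of its members.

If $\Gamma$ contains a wide join and $S$ is a hyperedge of some $\Lambda_k$, then the \textit{hypergraph index} $h$ of $\Gamma$ is the least such $k$. Otherwise $h=\infty$.
\end{definition}

A strip contains no wide join, so $h=0$ exactly when $\Gamma$ is itself a wide join.

\begin{definition}[$k$--classes, cf.\ \cite{BCF}] \label{def_classes}
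We define equivalence relations $\sim_k$ on the non-edges of $\Gamma$, whose classes we call \textit{$k$--classes}. The relation $\sim_0$ is equality. The relation $\sim_{k+1}$ is generated by declaring $e\sim_{k+1}f$ whenever $e,f\subset\Star(C)$ for some $k$--class $C$.
\end{definition}

Note that $e\sim_k f$ implies $e\sim_{k+1}f$, and that $f\subset\Link(e)$ implies $e\sim_1f$.

\begin{lemma} \label{lemma_hyperedges}
Let $k\ge0$. Every hyperedge of $\Lambda_{k+1}$ equals $\Star(C)$ for some $(k+1)$--class $C$. Conversely, each such set $\Star(C)$ is a hyperedge of $\Lambda_{k+1}$ or a single non-edge.
\end{lemma}
\begin{proof}
The following facts are clear for $k=0$, using Remark \ref{rmk_star}, and they persist under taking unions.
\begin{enumerate}
\item If $\Star(e)\neq e$, then $\Star(e)$ lies in a hyperedge of $\Lambda_k$.
\item Each hyperedge of $\Lambda_k$ is covered by the stars of the non-edges it contains.
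\end{enumerate}
We prove the lemma by induction, together with the statement
\begin{equation}
\text{$\sim_{k+1}$ is generated by the relation of lying in a common hyperedge of $\Lambda_k$.} \tag{$*_k$}
\end{equation}
Two distinct non-edges in a set $\Star(e)$ lie in a common hyperedge of $\Lambda_0$ by (1). Conversely, a strip has only one non-edge, and in a wide join $A\star B$ every non-edge of $A$ is $\sim_1$--equivalent to every non-edge of $B$. This gives $(*_0)$.

Assume $(*_k)$. Then the non-edges contained in the members of a given $\equiv_k$--class form a $(k+1)$--class $C$. The union of these members is contained in $\Star(C)$ by (2). It contains $\Star(C)$ by (1), since any hyperedge containing some $e\in C$ is a member. A $(k+1)$--class which does not arise this way is a singleton $\{e\}$ with $e$ in no hyperedge, and then $\Star(e)=e$ by (1). This proves the lemma for $k$. A set consisting of a single non-edge contributes nothing in Definition \ref{def_classes}, so $(*_{k+1})$ follows.
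\end{proof}

\begin{corollary} \label{cor_full_link}
If $\Link(C)=S$ for some $k$--class $C$, then $h\le k$.
\end{corollary}
\begin{proof}
A non-edge is disjoint from its link, so $|C|\ge2$. Hence $k\ge1$, and $S=\Star(C)$ is a hyperedge of $\Lambda_k$ by Lemma \ref{lemma_hyperedges}. Moreover, $\Gamma$ contains a wide join. Otherwise, by Remark \ref{rmk_star}, the relation $\sim_1$ would be equality, and inductively so would $\sim_k$.
\end{proof}

\section{Layers along an avoidant path} \label{sec_layers}

This section contains the main argument. We use the normal form of Cartier and Foata \cite{CF}, which in the Davis complex corresponds to the normal cube paths of Niblo and Reeves \cite{NR}.

\begin{definition}[Layers]
Let $s_1\cdots s_\ell$ be a reduced word for $x$. The \textit{level} of position $i$ is one more than the largest level of a position $i'<i$ such that $s_{i'}$ is not adjacent to $s_i$ (this includes the case $s_{i'}=s_i$). It is $1$ if there is no such position. For $j\ge1$, the \textit{layer} $F_j(x)\subset S$ is the set of letters occurring at level $j$. We put
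\[ D_j(x)=F_j(x)\cup F_{j+1}(x). \]
Each letter keeps its level under a swap, so these sets only depend on $x$.
\end{definition}

\begin{lemma} \label{lemma_layers}
Let $x\in W$ and $s\in S$.
\begin{enumerate}
\item If $|x|>nj$, then $D_j(x)$ contains a non-edge.
\item If $|xs|>|x|$, then the layers of $xs$ are those of $x$ with $s$ added to a single layer $F_i(x)$. Furthermore, $s$ is adjacent to every letter of $F_j(x)$ for all $j\ge i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a reduced word for $x$. By Theorem \ref{thm_tits}, the levels of two occurrences of the same letter differ by at least $2$. In particular each level holds at most $n$ positions. If $|x|>nj$, then some position has level greater than $j$, and so some position has level exactly $j+1$. Its letter is not adjacent to the letter at some position of level $j$. These two letters are distinct, which proves (1). For (2), append $s$ to the word and let $i$ be the level of the new position.
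\end{proof}

In the situation of Lemma \ref{lemma_layers}(2), we say the edge between $x$ and $xs$ has \textit{label} $s$, \textit{level} $i$ and \textit{lower endpoint} $x$. For a path $p$, define
\[ A_j(p)=\{\text{labels of the edges of $p$ of level at most $j$}\}. \]
Applying Lemma \ref{lemma_layers}(2) at lower endpoints shows:
\begin{equation} \label{eq_adjacent}
\text{each $s\in A_j(p)$ is adjacent to all of $D_j(x)$ for some vertex $x$ of $p$.}
\end{equation}

\begin{lemma} \label{lemma_join}
Let $q$ be a path, and suppose $A_j(q)=A_{j+1}(q)=A$. Then the set $B=D_j(x)\setminus A$ is the same for all vertices $x$ of $q$, and $A\star B$ is a join.
\end{lemma}
\begin{proof}
An edge of $q$ can only change $D_j$ if its level is $j$ or $j+1$. In that case it can only add or remove its label, which lies in $A$. So $B$ does not depend on $x$. By \eqref{eq_adjacent}, every letter of $A$ is adjacent to all of $B$.
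\end{proof}

The next lemma says that the low levels of a short avoidant path are governed by a single class.

\begin{lemma} \label{lemma_main}
Let $k\ge0$ and $m,R\ge1$ be integers, and let $r>n\big(R+(k+1)nm\big)$. If $p$ is an $r$--avoidant path of length at most $m^{k+1}$, then $A_R(p)\subset\Link(C)$ for some $k$--class $C$.
\end{lemma}
\begin{proof}
We induct on $k$. Write $p$ as a concatenation of paths $q_1,\dots,q_m$, possibly trivial, of length at most $m^k$. For each $i$,
\begin{equation} \label{eq_mono}
\text{all non-edges contained in $A_{R+nm}(q_i)$ are $\sim_k$--equivalent.}
\end{equation}
Indeed, if $k=0$ this set has at most one element. If $k\ge1$, then the induction hypothesis, with $R+nm$ in place of $R$, puts it inside the link of a $(k-1)$--class.

Each chain $A_1(q_i)\subset A_2(q_i)\subset\cdots$ has at most $n$ strict inclusions. So there is a $j$ with $R\le j\le R+nm$ such that
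\[ A_j(q_i)=A_{j+1}(q_i) \quad \text{for all } 1\le i\le m. \]
Since $r>nj$, Lemma \ref{lemma_layers}(1) shows that $D_j(x)$ contains a non-edge for every vertex $x$ of $p$. Choose one at the initial vertex of $p$, and let $C$ be its $k$--class.

We claim that $D_j(x)$ contains a non-edge of $C$ for every vertex $x$ of $p$. It is enough to pass this property between two vertices $x$ and $y$ of the same piece $q_i$. Let $e\subset D_j(x)$ with $e\in C$. Lemma \ref{lemma_join} gives a join $A\star B$, with $A=A_j(q_i)$, such that $D_j(x)$ and $D_j(y)$ both contain $B$ and are contained in $A\star B$. If $e\subset B$, then $e\subset D_j(y)$ and we are done. Otherwise $e\subset A$, which forces $k\ge1$. Let $f$ be any non-edge in $D_j(y)$. If $f\subset A$, then $f\sim_ke$ by \eqref{eq_mono}. If $f\subset B$, then $f\subset\Link(e)$ and so $f\sim_1e$. In both cases $f\in C$, proving the claim.

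By the claim and \eqref{eq_adjacent}, we have $A_R(p)\subset A_j(p)\subset\Link(C)$.
\end{proof}

\section{Divergence bounds and quasi-isometry invariance} \label{sec_bounds}

\subsection{The lower bound}

\begin{theorem} \label{thm_lower}
Suppose $W$ is infinite and $0<h\le\infty$. There is a constant $l$, depending only on $\Gamma$, such that for all integers $0\le k<h$ and $m\ge1$,
\[ \dv_W(r)>m^{k+2} \quad\text{whenever}\quad r>nm\big(l+(k+1)n\big). \]
\end{theorem}
\begin{proof}
Let $S'\neq\emptyset$ be the union of all non-edges. The complement graph of $\Gamma$ is connected on $S'$, for otherwise one of its components and the rest of $S$ would make $\Gamma$ a wide join. Repeating a closed walk in this graph gives a sequence $s_1,s_2,\dots$, of some period $l$, in which consecutive terms form a non-edge and each period includes all of $S'$. The words
\[ x=s_1s_2\cdots s_r, \qquad y=s_2s_3\cdots s_{r+1} \]
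are reduced. We have $F_i(x)=\{s_i\}$ for $i\le r$, and $F_1(y)=\{s_2\}$.

Let $p$ be an $r$--avoidant path from $y$ to $x$. For $1\le i\le r$, consider the first time $p$ reaches a vertex $z$ with $s_j\in F_j(z)$ for all $j\le i$. The vertex $x$ has this property and $y$ does not. So this time exists, and the edge $\epsilon_i$ just traversed adds $s_j$ to layer $j$ for some $j\le i$. If $j<i$, then $s_{j+1}$ was already in layer $j+1$, contrary to Lemma \ref{lemma_layers}(2). Hence $\epsilon_i$ has label $s_i$ and level $i$. The edges $\epsilon_1,\dots,\epsilon_r$ are therefore distinct, and by construction they occur along $p$ in this order.

Set $R=lm\le r$. For $1\le i\le m$, let $p_i$ be the subpath of $p$ which begins with $\epsilon_{(i-1)l+1}$ and ends with $\epsilon_{il}$. Then $S'\subset A_R(p_i)$. If $p_i$ had length at most $m^{k+1}$, Lemma \ref{lemma_main} would give a $k$--class $C$ with $S'\subset\Link(C)$. A vertex outside $S'$ lies in the link of every non-edge, so we would have $\Link(C)=S$. By Corollary \ref{cor_full_link} this contradicts $k<h$. Thus the $m$ non-overlapping subpaths $p_i$ are each longer than $m^{k+1}$, and $p$ is longer than $m^{k+2}$.
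\end{proof}

\subsection{The upper bound}

We need two ways of building avoidant paths.

\begin{lemma} \label{lemma_wide}
If $T=A\star B$ is a wide join, then $\dv_{W_T}(r)\le8r$.
\end{lemma}
\begin{proof}
Fix $b_0\in W_B$ of length $r$, and let $ab$ have length $r$, with $a\in W_A$ and $b\in W_B$. By Lemma \ref{lemma_extend}, extend $a$ to $a'\in W_A$ of length $r$. Move from $ab$ to $a'b$, then to $a'b_0$ and then to $b_0$, changing one factor at a time along a geodesic. This is an $r$--avoidant path of length at most $4r$.
\end{proof}

\begin{lemma} \label{lemma_chain}
Let $C$ be a non-empty set of non-edges, $X=\bigcup_{e\in C}W_e$ and $T=\Star(C)$. Then
\[ \dv_{W_T}(r)\le(2r+1)\dv_X(2r)+6r. \]
\end{lemma}
\begin{proof}
Let $Y$ be the set of elements of $X$ of length $2r$. Given $x,y\in W_T$ of length $r$, let $x=g_0,g_1,\dots,g_{2r}=y$ be a path in $W_T$ through the identity. Since $|g_i|\le r$, translating a $2r$--avoidant path by $g_i$ gives an $r$--avoidant path. So any two points of $g_iY$ are joined by an $r$--avoidant path of length at most $\dv_X(2r)$.

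Next, some edge joins $g_iY$ to $g_{i+1}Y$. To see this, write $g_{i+1}=g_is$, choose $e=\{u,v\}\in C$ with $s\in\Star(e)$, and let $a=(uv)^r$. Then $sas=a^{\pm1}\in Y$, so $g_ia\in g_iY$ is adjacent to $g_ias=g_{i+1}(sas)\in g_{i+1}Y$.

Finally, Lemma \ref{lemma_extend} joins $x$ to $g_0Y$ and $y$ to $g_{2r}Y$ by $r$--avoidant paths of length $2r$. Concatenating these paths gives the bound.
\end{proof}

\begin{theorem} \label{thm_upper}
If $h<\infty$, then $\dv_W(r)=O(r^{h+1})$.
\end{theorem}
\begin{proof}
The case $h=0$ is Lemma \ref{lemma_wide}. If $h\ge1$, then $S$ is the star of an $h$--class by Lemma \ref{lemma_hyperedges}, and $S$ contains a wide join. It therefore suffices to prove the following by induction on $k$: if $C$ is a $k$--class and $T=\Star(C)$ contains at least two non-edges, then $\dv_{W_T}(r)=O(r^{k+1})$.

If $|C|=1$, as is always so for $k=0$, then $T$ is a wide join by Remark \ref{rmk_star} and Lemma \ref{lemma_wide} applies. Suppose $|C|\ge2$. Any $e,f\in C$, equal or not, are then connected by a sequence $e=e_0,\dots,e_t=f$, with $t\ge1$, whose consecutive terms are distinct and lie in the star of a common $(k-1)$--class. By induction, every element of length $r$ in $W_{e_i}$ is joined to every element of length $r$ in $W_{e_{i+1}}$ by an $r$--avoidant path of length $O(r^k)$. Each $W_{e_i}$ has elements of length $r$, and the sequence does not depend on $r$. Hence $\dv_X(r)=O(r^k)$ for $X=\bigcup_{e\in C}W_e$, and Lemma \ref{lemma_chain} completes the induction.
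\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{intro_div}]
The upper bound is Theorem \ref{thm_upper}. The two alternating words of length $r$ in a non-edge are at distance $2r$, which gives the lower bound for $h=0$. For $1\le h<\infty$, apply Theorem \ref{thm_lower} with $k=h-1$ and the largest $m$ it allows, which grows linearly in $r$. For $h=\infty$, apply it with $m=2$ and the largest $k$ it allows, which also grows linearly in $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro_qi}]
If one of the groups is finite, then so is the other. Both graphs are then cliques and have infinite hypergraph index. For an infinite right-angled Coxeter group $W$, Theorem \ref{intro_div} says that the hypergraph index is the least integer $k\ge0$ with $\dv_W(r)=O(r^{k+1})$, and is $\infty$ if there is no such integer. By Lemma \ref{lemma_qi}, this number is the same for $W_\Gamma$ and $W_{\Gamma'}$.
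\end{proof}

\end{document}
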